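\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}

\begin{document}

\title{Euclidean ground states on hyperbolically convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first Dirichlet eigenfunction of the Euclidean Laplacian on domains that are convex for the Poincar\'e metric of a halfspace. Such domains need not be convex, or even star-shaped. In every dimension we prove a Brascamp--Lieb theorem for them, uniqueness of the critical point, and lower bounds on the fundamental gap. For ground states, this answers the question of finding a geometric condition beyond convexity that controls the number of critical points. We also show that our curvature condition cannot be relaxed.
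\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $\lambda_1<\lambda_2$ be its lowest Dirichlet eigenvalues, and let $u>0$ be its ground state. Three classical facts hold when $\Omega$ is convex. The function $u$ is log-concave \cite{BL76}, it has a single critical point, and $\lambda_2-\lambda_1$ is bounded below in terms of the diameter alone \cite{SWYY85,YZ86,AC11}. All three fail for a dumbbell.

It is an open problem to find geometric conditions that can take the place of convexity. It is discussed for the ground state and for the torsion function in \cite[Section 3.4]{Mag16}, and the lack of estimates for ground states of non-convex domains is pointed out in \cite{GGP25}. For the torsion function several natural candidates have been ruled out. Neither the number of inflection points of the boundary \cite{GG22}, nor positive mean curvature \cite{DG22}, nor the number of local maxima of the distance function \cite{ELR26} controls the number of critical points, and \cite{ELR26} describes the general problem as wide open. Positive results concern special families, such as domains with a small hole \cite{GL23}.

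In this paper we give a condition under which all three facts survive for the ground state. Write $x=(x',x_n)$ and $\HH=\{x_n>0\}$. A set $\Omega\subset\HH$ is \emph{hyperbolically convex} if it is geodesically convex for the metric $|dx|^2/x_n^2$. For a bounded $C^2$ domain with closure in $\HH$, outer normal $\nu$ and Euclidean principal curvatures $\kappa_i$, this means
\begin{equation}\label{e.curv}
x_n\kappa_i-\nu_n\ge0\qquad\text{on }\p\Omega,\quad i=1,\dots,n-1 .
\end{equation}
The hyperbolic metric serves only to describe the domain. The operator is always the Euclidean Laplacian. Some examples are the following.
\begin{itemize}
\item Every smooth uniformly convex domain satisfies \eqref{e.curv} once it is translated far enough upwards.
\item Any intersection of $\HH$ with balls and exteriors of balls centered on $\p\HH$ is hyperbolically convex. Such a set can be thin and strongly bent, like $\{1<|x|^2<1+\varepsilon\}\cap\HH$.
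\item Solid tori and balls with spherical holes arise from hyperbolically convex sets by rotation or reflection.
\end{itemize}

\subsection*{Statement of results}
Our coordinates are
$$
\Pi(x):=(x',|x|^2),\qquad x\in\R^n .
$$
The map $\Pi$ is a diffeomorphism of $\HH$ onto the convex set $\{y_n>|y'|^2\}$, and it sends hyperbolic geodesics into straight lines. Thus $\Omega\subset\HH$ is hyperbolically convex if and only if $\Pi(\Omega)$ is convex. We call a function $h$ \emph{$\Pi$-concave} on $\Omega$ if $h=\phi\circ\Pi$ with $\phi$ concave on $\Pi(\Omega)$.

We allow a potential $V=W\circ\Pi$ with $W$ smooth and convex on $\R^n$. Examples are $V=0$ and $V=(|x|^2-1)^2$. From now on $\lambda_j$ and $u$ refer to $-\Delta+V$ with Dirichlet boundary conditions.

\begin{theorem}\label{t.concave}
Let $C\subset\R^n$ be open and convex, and assume that $\Omega=\Pi^{-1}(C)$ is nonempty, bounded and connected. Then $\log u$ is $\Pi$-concave on $\Omega$.
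\end{theorem}

This applies, for instance, to a ball with any number of disjoint spherical holes, provided that all centers lie in one hyperplane. Our main result concerns domains inside the halfspace.

\begin{theorem}\label{t.main}
Let $\Omega\subset\HH$ be a bounded, hyperbolically convex domain with Euclidean diameter $D$ and height $H:=\sup_\Omega x_n$.
\begin{enumerate}
\item[(a)] \emph{(Concavity.)} The function $\log(u/x_n)$ is $\Pi$-concave. Equivalently,
\begin{equation}\label{e.hess}
\nabla^2\log u-\frac{\p_n\log u}{x_n}\,I\ \le\ -\frac{I+e_n\otimes e_n}{x_n^2}\qquad\text{in }\Omega .
\end{equation}
\item[(b)] \emph{(Critical points.)} The function $u$ has exactly one critical point, which is a nondegenerate maximum. Its superlevel sets are hyperbolically convex.
\item[(c)] \emph{(Gap.)} One has $\lambda_2-\lambda_1\ge\max\{\pi^2/D^2,\ 3/H^2\}$.
\item[(d)] \emph{(Sharpness.)} The constant $3$ is optimal in every dimension. If the $0$ in \eqref{e.curv} is replaced by any negative number, then $u$ can have several maxima and $(\lambda_2-\lambda_1)D^2$ can be arbitrarily small.
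\end{enumerate}
\end{theorem}

We also obtain the critical sets of some domains with nontrivial topology.

\begin{corollary}\label{c.crit}
Let $V=0$.
\begin{enumerate}
\item[(a)] Let $\Omega$ be a ball from whose interior $k\ge1$ disjoint closed balls centered on the $x_1$-axis have been removed, the outer center lying on this axis as well. Assume that $\Omega$ is not a concentric shell. Then $u$ has exactly one critical point in each of the $k+1$ segments of the axis in $\Omega$. Off the axis, the critical set is empty or is a single $(n-2)$-sphere of global maxima.
\item[(b)] Let $S$ be a bounded, hyperbolically convex domain with closure in $\{(z,r):r>0\}$, for instance a disk. The ground state of the solid torus in $\R^3$ with cross-section $S$ has exactly one critical circle. The first Dirichlet eigenfunction on $S$ of the Grad--Shafranov operator $\p_z^2+\p_r^2-r^{-1}\p_r$ has exactly one critical point.
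\end{enumerate}
\end{corollary}

Our results do not cover the torsion function, and we do not claim that \eqref{e.curv} is necessary for an individual domain. The constant $\pi^2$ in Theorem~\ref{t.main}(c) is that of \cite{YZ86}. The best constant lies in $[\pi^2,12]$, but we do not determine it.

The use of Poincar\'e convexity in a problem for the Euclidean Laplacian goes back to Gustafsson and Sakai \cite{GS04}, who studied the planar obstacle problem. Our results should be distinguished from those on the Laplace--Beltrami operator of hyperbolic space. For that operator geodesic convexity is not enough \cite{Shi89,BCNSWW22}, and recent work assumes horoconvexity \cite{DENW26,ZZ26}.

\section{Connection to the heat flow}\label{s.heat}

We follow the scheme of the concavity maximum principle \cite{Kor83,CS82,ALL97}. In the variables $y=\Pi(x)$ the Laplacian has variable coefficients, and such operators rarely preserve convexity \cite{JT04}. The next lemma explains why this one does.

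\begin{lemma}\label{l.matrix}
There is a matrix-valued affine function $A$ on $\R^n$ such that $d\Pi_x\,d\Pi_x^{T}=A(\Pi(x))$. If $\xi$ and $\eta$ are orthogonal to $e$, then $\xi\cdot A(y+\tau e)\eta$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
We have $d\Pi_x^T\xi=(\xi',0)+2\xi_nx$. Hence, with $y=\Pi(x)$,
$$
d\Pi_x^T\xi\cdot d\Pi_x^T\eta=\xi'\cdot\eta'+2\xi_n(\eta\cdot y)+2\eta_n(\xi\cdot y).
$$
Both assertions can be read off from this formula.
\end{proof}

For $x_0,x_1\in\R^n$ and $\theta\in[0,1]$, let $X=X(x_0,x_1,\theta)$ be the point of $\overline\HH$ with
$$
\Pi(X)=(1-\theta)\Pi(x_0)+\theta\,\Pi(x_1).
$$
Then $X_n^2=(1-\theta)x_{0,n}^2+\theta x_{1,n}^2+\theta(1-\theta)|x_0'-x_1'|^2$. In particular, $X\in\HH$ if $0<\theta<1$ and $\Pi(x_0)\ne\Pi(x_1)$. We write $\theta_0=1-\theta$ and $\theta_1=\theta$.

\begin{lemma}\label{l.three}
Let $\Pi(x_0)\neq\Pi(x_1)$, $0<\theta<1$ and $x=X(x_0,x_1,\theta)$. Let $v$ be $C^2$ near $x_0$ and $x_1$, and let $\Psi$ be $C^2$ near $x$. Assume that
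\begin{equation}\label{e.touch}
(1-\vartheta)v(z_0)+\vartheta v(z_1)\le\Psi(X(z_0,z_1,\vartheta))
\end{equation}
for $(z_0,z_1,\vartheta)$ near $(x_0,x_1,\theta)$, with equality at that point. Then
$$
\sum_{i=0,1}\theta_i\bigl(\Delta v+|\nabla v|^2\bigr)(x_i)\le\bigl(\Delta\Psi+|\nabla\Psi|^2\bigr)(x).
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $y_i=\Pi(x_i)$, $y=\Pi(x)$ and $e=y_1-y_0$. Since $x\in\HH$, we can write $\Psi=\psi\circ\Pi$ near $x$ with $\psi\in C^2$. Let $\ell$ be the affine Taylor polynomial of $\psi$ at $y$, and put $p=\nabla\ell$ and $Q=\nabla^2\psi(y)$. Inequality \eqref{e.touch} remains true for $\tilde v=v-\ell\circ\Pi$ and $\tilde\Psi=\Psi-\ell\circ\Pi$, and $\tilde\Psi$ vanishes to second order at $x$.

We insert $z_i=x_i+\varepsilon h_i$ and $\vartheta=\theta+\varepsilon\tau$. The terms of order $0$ and $1$ in $\varepsilon$ give $\tilde v(x_i)=0$ and $\nabla\tilde v(x_i)=0$. Writing $B[h]=h\cdot Bh$, the terms of order $2$ give
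\begin{equation}\label{e.second}
\sum_i\theta_i\nabla^2\tilde v(x_i)[h_i]\le Q\Bigl[\sum_i\theta_i\,d\Pi_{x_i}h_i+\tau e\Bigr]
\qquad\text{for all }h_0,h_1\in\R^n,\ \tau\in\R .
\end{equation}

\emph{Step 2.} The matrix $A(y)$ is positive definite. Choose a basis $\xi_1,\dots,\xi_{n-1}$ of $e^\perp$ that is orthonormal for $A(y)$. For $z\in\{x_0,x_1,x\}$, set $E_j(z)=d\Pi_z^T\xi_j$. By Lemma~\ref{l.matrix}, these vectors are orthonormal at each of the three points. Complete them to an orthonormal basis by a vector $E_n(z)$. Since $\xi_j\cdot d\Pi_zE_n(z)=E_j(z)\cdot E_n(z)=0$, the vector $d\Pi_zE_n(z)$ is a multiple of $e$.

For $j<n$ we take $h_i=E_j(x_i)$ and $\tau=0$ in \eqref{e.second}. As $A$ is affine,
$$
\sum_i\theta_i\,d\Pi_{x_i}E_j(x_i)=\sum_i\theta_iA(y_i)\xi_j=A(y)\xi_j=d\Pi_xE_j(x).
$$
For $j=n$ we take $h_i=E_n(x_i)$ and choose $\tau$ so that the argument of $Q$ equals $d\Pi_xE_n(x)$. This is possible because all vectors involved are multiples of $e$. Summing over $j$, we find
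$$
\sum_i\theta_i\Delta\tilde v(x_i)\le\sum_{j=1}^nQ[d\Pi_xE_j(x)]=\Delta\tilde\Psi(x).
$$

\emph{Step 3.} Since $\Delta(\ell\circ\Pi)=2np_n$ is constant, the tildes can be removed from the last inequality. Finally, $|\nabla v(x_i)|^2=A(y_i)[p]$ and $|\nabla\Psi(x)|^2=A(y)[p]$. Hence $\sum_i\theta_i|\nabla v(x_i)|^2=|\nabla\Psi(x)|^2$.
\end{proof}

\begin{proposition}\label{p.heat}
Let $C$ be open and convex, and let $\Omega=\Pi^{-1}(C)$ be bounded. Let $w$ be continuous on $\overline\Omega\times[0,\infty)$, even in $x_n$, positive in $\Omega$ and zero on $\p\Omega$. Assume that $\p_tw=\Delta w-Vw$ in $\Omega\times(0,\infty)$. If $\log w(\cdot,0)$ is $\Pi$-concave, then so is $\log w(\cdot,t)$ for all $t>0$.
\end{proposition}

\begin{proof}
Multiplying $w$ by an exponential in $t$, we may assume that $V\ge1$ on $\Omega$. Fix $T>0$. For $x_0,x_1\in\Omega$, $\theta\in(0,1)$ and $t\in[0,T]$, set
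$$
F=w(x_0,t)^{1-\theta}w(x_1,t)^{\theta}-w(X(x_0,x_1,\theta),t).
$$
Note that $X\in\Omega$, because $C$ is convex. Suppose that $M:=\sup F>0$, and take a convergent maximizing sequence.

If $\theta\to0$, then $\limsup w(x_1,t)^\theta\le1$, while $w(X,t)$ and $w(x_0,t)$ have the same limit. This would give $M\le0$. The same applies if $\theta\to1$. So the limit of $\theta$ lies in $(0,1)$, and therefore neither $x_0$ nor $x_1$ tends to $\p\Omega$. Thus $M$ is attained. At the maximum we have $t>0$ by the assumption on $w(\cdot,0)$, and $\Pi(x_0)\ne\Pi(x_1)$ by evenness. Moreover, $\p_tF\ge0$ there.

At this time $t$, Lemma~\ref{l.three} applies with $v=\log w$ and $\Psi=\log(w+M)$. We have $\Delta v+|\nabla v|^2=\p_tv+V$, and the convexity of $W$ gives $\sum_i\theta_iV(x_i)\ge V(x)$ for $x=X(x_0,x_1,\theta)$. We obtain
$$
\sum_i\theta_i\p_tv(x_i)+V(x)\le\frac{\Delta w(x)}{w(x)+M}=\frac{\p_tw(x)+V(x)w(x)}{w(x)+M}.
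$$
Multiplying by $w(x)+M=w(x_0)^{1-\theta}w(x_1)^\theta$ gives $\p_tF\le-V(x)M<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.concave}]
Exhaust $C$ by increasing open convex polytopes $C_j$, none of whose facet hyperplanes is tangent to the paraboloid $\{y_n=|y'|^2\}$. Every boundary point of $\Omega_j=\Pi^{-1}(C_j)$ then lies on a sphere or hyperplane that has $\Omega_j$ on one side. So $\Omega_j$ satisfies an exterior ball condition.

Let $w_j$ solve the Dirichlet problem for $\p_t-\Delta+V$ in $\Omega_j$ with initial datum $\operatorname{dist}(\Pi(x),\R^n\setminus C_j)$. This datum is positive and $\Pi$-concave in $\Omega_j$, so Proposition~\ref{p.heat} applies to $w_j$. By monotone convergence of Dirichlet heat kernels, $w_j$ increases to the solution $w$ in $\Omega$ with datum $\operatorname{dist}(\Pi(x),\R^n\setminus C)$. Finally, $e^{\lambda_1t}w(\cdot,t)$ converges locally uniformly to a positive multiple of $u$ as $t\to\infty$. Both limits preserve the $\Pi$-concavity of the logarithm.
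\end{proof}

To gain the factor $x_n$ in Theorem~\ref{t.main}(a), we raise the dimension by two before applying the maximum principle. This device is due to Weinstein \cite{Wei53}; see \cite[Lemma 3.4]{FIT26} for a recent use.

\begin{lemma}\label{l.lift}
Let $\Omega\subset\HH$ be a bounded, hyperbolically convex domain, and let $K\ge2$ be an integer. The ground state of
$$
\Omega^{(K)}:=\{(x',\zeta)\in\R^{n-1}\times\R^K:\ (x',|\zeta|)\in\Omega\}
$$
with potential $V(x',|\zeta|)$ has the form $g_K(x',|\zeta|)$, and $\log g_K$ is $\Pi$-concave on $\Omega$. Moreover, $u$ is a multiple of $x_ng_3$.
\end{lemma}

\begin{proof}
The set $\Omega^{(K)}$ is bounded and connected. It is the preimage of the open convex set $\{(y',\omega,s):(y',s)\in\Pi(\Omega),\ \omega\in\R^{K-1}\}$ under the map $\Pi$ of $\R^{n-1+K}$. The potential is a convex function of these coordinates. The ground state is simple, hence radial in $\zeta$. We apply Theorem~\ref{t.concave} and restrict to $\zeta_1=\dots=\zeta_{K-1}=0$.

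For the last assertion, note that $\int|\p_r(f/r)|^2r^2\,dr=\int|\p_rf|^2\,dr$ for $f\in C_c^\infty(0,\infty)$. Hence $f\mapsto f(x',|\zeta|)/|\zeta|$ preserves the Rayleigh quotient and maps $H^1_0(\Omega)$ onto the functions in $H^1_0(\Omega^{(3)})$ that are radial in $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(a) and (b)]
The first claim in (a) is Lemma~\ref{l.lift}. Let $x(\tau)$ be a curve in $\HH$ such that $\Pi(x(\tau))$ is affine. Differentiating twice gives $\ddot x=-|\dot x|^2e_n/x_n$. Therefore, for smooth $h$,
\begin{equation}\label{e.chain}
\frac{d^2}{d\tau^2}h(x(\tau))=\nabla^2h[\dot x]-\frac{\p_nh}{x_n}\,|\dot x|^2 .
\end{equation}
Applying this to $h=\log u-\log x_n$ shows the equivalence with \eqref{e.hess}.

By \eqref{e.hess} and \eqref{e.chain}, the function $\log u\circ\Pi^{-1}$ has a negative definite Hessian on the convex set $\Pi(\Omega)$. So its superlevel sets are convex, and it has at most one critical point, necessarily a nondegenerate maximum. Each point of $\p\Omega$ has an exterior ball, which comes from $\p\HH$ or from a supporting hyperplane of $\Pi(\Omega)$. Hence $u$ vanishes continuously on $\p\Omega$ and attains its maximum.
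\end{proof}

\section{Proof of the gap bounds}\label{s.gap}

In this section $\Omega$ is as in Theorem~\ref{t.main}, and $\Lambda_*:=\max\{\pi^2/D^2,3/H^2\}$. We prove the following weighted Poincar\'e inequality.

\begin{proposition}\label{p.poincare}
If $f\in C_c^\infty(\Omega)$ and $\int fu^2\,dx=0$, then $\int|\nabla f|^2u^2\,dx\ge\Lambda_*\int f^2u^2\,dx$.
\end{proposition}

\begin{remark}
The reduction to segments that we use goes back to Payne and Weinberger \cite{PW60}. For the fundamental gap of convex domains it was used in \cite{ABF24}. Here the segments are straight in the coordinates $\Pi$, so they are circular arcs in $\Omega$. The bounds for non-convex domains in \cite{RRWW23} depend on a rolling ball radius and on curvature bounds for the boundary, whereas $\Lambda_*$ does not.
\end{remark}

We begin with the one-dimensional problem. Let $\tau\mapsto\Pi(x(\tau))$ be an affine parametrization, on a compact interval $J$, of a segment in $\Pi(\Omega)$. Put $\rho=x_n^2$ and $\kappa=|\dot x'|$, which is constant. Primes on $\rho$, $\phi$ and $f$ denote derivatives in $\tau$. Since $\rho''=-2\kappa^2$, the quantity $\kappa^2\rho+\rho'^2/4=\rho|\dot x|^2$ is constant. We rescale $\tau$ so that it equals $1$. Then the Euclidean arclength $\sigma$ satisfies
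\begin{equation}\label{e.arc}
\frac{d}{d\sigma}=\sqrt\rho\,\frac d{d\tau},\qquad\rho''=-2\kappa^2,\qquad\rho'^2=4-4\kappa^2\rho .
\end{equation}
The curve is a vertical segment if $\kappa=0$, and an arc of a semicircle of radius $1/\kappa$ otherwise.

\begin{lemma}\label{l.oned}
Let $\phi$ be smooth and convex on $J$, and let $d\mu=e^{-\phi}\sqrt\rho\,d\tau$. The first nonzero Neumann eigenvalue $\Lambda$ of the form $\int f_\sigma^2\,d\mu$ in $L^2(\mu)$ satisfies $\Lambda\ge\Lambda_*$.
\end{lemma}

\begin{proof}
Let $f$ be a corresponding eigenfunction. It solves $-\rho f''-(\frac32\rho'-\rho\phi')f'=\Lambda f$, and $f'$ vanishes at the endpoints.

\emph{Step 1.} We show that $\Lambda\ge3\kappa^2$. The derivative $f'$ solves $\mathcal Mf'=\Lambda f'$, where
$$
\mathcal MF:=-\bigl(\rho F'+(\tfrac32\rho'-\rho\phi')F\bigr)' .
$$
For $E=e^{2\phi/5}$ the terms containing $\rho'\phi'$ cancel, and we get
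$$
\mathcal ME=\bigl(3\kappa^2+\tfrac35\rho\phi''+\tfrac6{25}\rho\phi'^2\bigr)E\ge3\kappa^2E .
$$
After a change of sign, $f'/E$ has a positive interior maximum. At that point $\Lambda f'=\mathcal Mf'\ge(f'/E)\,\mathcal ME\ge3\kappa^2f'$.

\emph{Step 2.} Write $d\mu=e^{-U}d\sigma$ with $U=\phi-\log\rho$. The function $\chi=e^{-U/2}f_\sigma$ vanishes at the endpoints and solves
$$
-\chi_{\sigma\sigma}+\bigl(\tfrac14U_\sigma^2+\tfrac12U_{\sigma\sigma}\bigr)\chi=\Lambda\chi .
$$
By \eqref{e.arc} we have $U_\sigma=\sqrt\rho\,(\phi'-\rho'/\rho)$ and $U_{\sigma\sigma}=\rho\phi''+\frac12\rho'\phi'+2/\rho$. Hence
\begin{equation}\label{e.pot}
\tfrac14U_\sigma^2+\tfrac12U_{\sigma\sigma}
=\tfrac12\rho\phi''+\frac\rho4\Bigl(\phi'-\frac{\rho'}{2\rho}\Bigr)^2+\frac1\rho+\frac{3\rho'^2}{16\rho}
\ \ge\ \frac1\rho+\frac{3\rho'^2}{16\rho}.
\end{equation}
In particular, $\Lambda\ge\pi^2/L^2$, where $L$ is the length of the curve.

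\emph{Step 3.} We show that $\Lambda\ge3/H^2$. If $\kappa\ge1/H$, this follows from Step 1. If $0<\kappa<1/H$, the arc does not contain the top of its semicircle, so $L\le\kappa^{-1}\arcsin(\kappa H)\le\pi H/2$. If $\kappa=0$, then $L\le H$. In both cases Step 2 gives $\Lambda\ge4/H^2$.

\emph{Step 4.} We show that $\Lambda\ge\pi^2/d^2$, where $d\le D$ is the distance between the endpoints. If $\kappa=0$, then $d=L$ and we are done. Otherwise we may assume, by scaling, that $\kappa=1$. Then $L=2t$ and $d=2\sin t$ for some $t<\pi/2$.

If $t\ge3\pi/8$, then $\pi^2/d^2\le\pi^2(1-2^{-1/2})<2.9$, and Step 1 suffices. Let $t\le3\pi/8$. Measuring $\sigma$ from the top of the semicircle, we have $\rho=\cos^2\sigma$. The right side of \eqref{e.pot} equals $1+\frac74\tan^2\sigma\ge1+\frac74\sigma^2$. For $\varepsilon\in(0,1)$ we use the Poincar\'e inequality on $(1-\varepsilon)\int\chi_\sigma^2$, and the harmonic oscillator bound
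$$
\int\bigl(\varepsilon\chi_\sigma^2+\tfrac74\sigma^2\chi^2\bigr)\,d\sigma\ge\tfrac12\sqrt{7\varepsilon}\int\chi^2\,d\sigma
$$
on the rest. The choice $\varepsilon=7t^4/\pi^4$ gives
$$
\Lambda\ge\frac{\pi^2}{4t^2}+1+\frac{7t^2}{4\pi^2}.
$$
It remains to check that $\frac{\pi^2}4(\sin^{-2}t-t^{-2})\le1+\frac{7t^2}{4\pi^2}$. The left side is a power series in $t^2$ with positive coefficients, hence convex in $t^2$. So it suffices to check the two endpoints. At $t=0$ the inequality reads $\pi^2/12\le1$. At $t=3\pi/8$ the left side is less than $2.9-\frac{16}9<1.13$, and the right side is $1+\frac{63}{256}>1.24$.
\end{proof}

We use the localization lemma of \cite{LS93} in the following form \cite[Corollary 2.4]{KLS95}. Let $T\subset\R^n$ be bounded, open and convex. Let $G_1,G_2$ be bounded and continuous on $T$, with $\int_TG_1>0$ and $\int_TG_2=0$. Then there are a segment $I\subset T$ and a nonnegative affine function $\ell$ on $I$ such that $\int_IG_1\ell^{n-1}>0$ and $\int_IG_2\ell^{n-1}=0$.

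\begin{proof}[Proof of Proposition~\ref{p.poincare}]
The Jacobian of $\Pi$ is $2x_n$. So in the variables $y=\Pi(x)$ the measure $u^2dx$ has density
$$
m=\tfrac12(u/x_n)^2\sqrt\rho ,
$$
and the factor $(u/x_n)^2$ is log-concave in $y$ by Theorem~\ref{t.main}(a). Suppose that the inequality fails for some $f$. We apply the localization lemma on $T=\Pi(\Omega)$ with
$$
G_1=(\Lambda_*f^2-|\nabla f|^2)\,m,\qquad G_2=fm ,
$$
where $\nabla$ is still the gradient in $x$. We obtain a segment $I$ and a measure $d\mu=\ell^{n-1}m\,d\tau$ on it with
$$
\int_If\,d\mu=0,\qquad\Lambda_*\int_If^2\,d\mu>\int_I|\nabla f|^2\,d\mu\ge\int_If_\sigma^2\,d\mu .
$$
These relations show that $I$ is not a point. On each compact subinterval $J$ of the interior of $I$, the measure $\mu$ has the form required in Lemma~\ref{l.oned}. Hence
$$
\int_Jf_\sigma^2\,d\mu\ge\Lambda_*\Bigl(\int_Jf^2\,d\mu-\frac1{\mu(J)}\Bigl(\int_Jf\,d\mu\Bigr)^2\Bigr).
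$$
Letting $J$ increase to $I$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(c)]
Let $\varphi\in C_c^\infty(\Omega)$ be orthogonal to $u$, and put $f=\varphi/u$. An integration by parts and Proposition~\ref{p.poincare} give
$$
\int\bigl(|\nabla\varphi|^2+(V-\lambda_1)\varphi^2\bigr)\,dx=\int|\nabla f|^2u^2\,dx\ge\Lambda_*\int\varphi^2\,dx .
$$
Such $\varphi$ are dense in $H^1_0(\Omega)\cap u^\perp$, so $\lambda_2-\lambda_1\ge\Lambda_*$.
\end{proof}

\section{Sharpness and critical sets}

Throughout this section $V=0$. We first show that the curvature condition cannot be weakened.

\begin{proposition}\label{p.sharp}
For small $\delta>0$ there are smooth domains $\Omega_\delta\subset\{1<x_n<2\}$ of diameter at most $2$, and constants $c,C>0$ independent of $\delta$, with the following properties: $x_n\kappa_i-\nu_n\ge-C\delta$ on $\p\Omega_\delta$, $\lambda_2-\lambda_1\le Ce^{-c/\delta}$, and $u$ has at least two global maxima.
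\end{proposition}

\begin{proof}
Let $q\in C^\infty([1,2])$ be symmetric about $3/2$ and positive in $(1,2)$, with simple zeros at $1$ and $2$. Assume that $\max q=1$ and that $q\le1/4$ on $[1.3,1.7]$. Put $\Omega_\delta=\{F<0\}$, where $F=|x'|^2-\delta^2q(x_n)$ and $1\le x_n\le2$.

Let $\eta$ be a unit tangent vector at a boundary point. The quantity to be bounded below is $N/|\nabla F|$, where
$$
N=x_n\nabla^2F[\eta]-\p_nF\ge2|\eta'|^2-C_0\delta^2 .
$$
Where $q\ge q_0$ we have $|\nabla F|\ge2\delta\sqrt{q_0}$, which gives the claimed bound. Where $q<q_0$, with $q_0$ small, $|q'|$ is bounded below, and tangency gives $2\sqrt{q_0}\,|\eta'|\ge\delta|q'||\eta_n|$. If $q_0$ and then $\delta$ are small enough, this implies $N\ge0$.

Let $\gamma$ be the first eigenvalue of the unit ball in $\R^{n-1}$. Comparison with an inscribed cylinder gives $\lambda_1\le2\gamma/\delta^2$ for small $\delta$. On the other hand, the horizontal slices at heights in $[1.3,1.7]$ have first eigenvalue at least $4\gamma/\delta^2$. Normalize $u$ in $L^2$ and put $P(t)=\int u(x',t)^2dx'$. Then on $[1.3,1.7]$
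$$
P''\ge2\int u\,\p_n^2u\,dx'=2\int\bigl(|\nabla_{x'}u|^2-\lambda_1u^2\bigr)\,dx'\ge4\gamma\delta^{-2}P .
$$
Since $\int P=1$, it follows that $P\le Ce^{-c/\delta}$ on $[1.4,1.6]$.

Now take the trial function $h(x_n)u$, where $h$ is odd about $3/2$ and equals $\pm1$ outside $[1.4,1.6]$. It is orthogonal to $u$, and it gives $\lambda_2-\lambda_1\le Ce^{-c/\delta}$. Finally, the local maximum estimate for the subsolution $u$, extended by zero, shows that $u\to0$ uniformly on $\{x_n=3/2\}$ as $\delta\to0$. Since $\max u\ge|\Omega_\delta|^{-1/2}$, the maximum is attained off this plane, and by symmetry it is attained twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(d)]
The second assertion is Proposition~\ref{p.sharp}. For the first one, consider the hyperbolically convex domain
$$
\{x\in\HH:\ 1<|x|^2<1+\varepsilon,\ |x_j|<\varepsilon\text{ for }2\le j\le n-1\}.
$$
Write $(x_1,x_n)=r(\cos\alpha,\sin\alpha)$. Separation of variables gives $u=w\sin\alpha$, where $w$ does not depend on $\alpha$. The trial function $w\sin2\alpha$ yields $\lambda_2-\lambda_1\le3\sup r^{-2}$. As $\varepsilon\to0$, this bound tends to $3$, while $H\to1$ and $D\to2$. So the constant $3$ is optimal, and $\pi^2$ cannot be replaced by a constant larger than $12$.
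\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.crit}]
(a) The domain is the preimage under $\Pi$ of an intersection of open halfspaces, so Theorem~\ref{t.concave} applies. By \eqref{e.chain}, we have $\p_1^2\log u\le\p_n\log u/x_n$ for $x_n>0$. Letting $x_n\to0$, we get $\p_1^2u\le\p_n^2u$ at every critical point on the axis. By axial symmetry, $\p_1^2u+(n-1)\p_n^2u=-\lambda_1u$ there, and so $\p_1^2u\le-\lambda_1u/n<0$. Thus every critical point of $u$ restricted to the axis is a strict local maximum. It follows that each segment contains exactly one.

A critical point off the axis can be rotated into the half-plane $\{x_2=\dots=x_{n-1}=0,\ x_n>0\}$. By concavity it is a global maximum. Suppose that this half-plane contains two such points. Then $u$ is constant on the geodesic segment between them. By analyticity it stays constant along the geodesic for as long as this remains in $\Omega$. Since $u=0$ on $\p\Omega$, the geodesic is a full semicircle in $\Omega$. Hence $u=\max u$ and $\nabla u=0$ on a sphere with center $a$ on the axis.

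The angular derivatives of $u$ about $a$ solve the eigenvalue equation and have zero Cauchy data on this sphere. They therefore vanish in $\Omega$. By Hopf's lemma, all boundary spheres are centered at $a$, and this case was excluded.

(b) The ground state of the torus is the function $g_2$ from Lemma~\ref{l.lift}. Its critical points in $S$ are global maxima. Since every geodesic leaves $S$, the analyticity argument above shows that there is only one. The Grad--Shafranov eigenfunction is $\psi=r^2g_4$, because
$$
(\p_r^2-r^{-1}\p_r)(r^2g)=r^2(\p_r^2+3r^{-1}\p_r)g .
$$
By Lemma~\ref{l.lift} and \eqref{e.chain}, the function $\log\psi=\log g_4+2\log r$ has a negative definite Hessian in the coordinates $\Pi$. So its maximum is its only critical point.
\end{proof}

\end{document}
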